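\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{defn}{Definition}[section]
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{claim}[defn]{Claim}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{concl}[defn]{Conclusion}
\newtheorem{hyp}[defn]{Hypothesis}
\newtheorem{conv}[defn]{Convention}
\newtheorem{disc}[defn]{Discussion}
\newtheorem{qst}[defn]{Question}
\newtheorem*{ftheorem}{Theorem}
\newtheorem{thmlit}{Theorem}
\renewcommand{\thethmlit}{\Alph{thmlit}}

\newcommand{\de}{\mathcal{D}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\mv}{\operatorname{mv}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\supp}{\operatorname{supp}}
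\newcommand{\fin}{\mathrm{fin}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\par\vspace{2mm}\noindent\emph{#1}}

\title{Exact saturation of regular ultrapowers at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in ZFC, the cardinals at which the saturation of a regular ultrapower of the random graph can stop, up to the size of the index set. First, we prove that a singular cardinal $\lambda$ carries a regular ultrafilter whose ultrapowers of the random graph are $\lambda$-saturated but not $\lambda^+$-saturated if and only if $\cf(\lambda)>\aleph_0$. This solves a problem of Malliaris and Shelah. Second, when $\lambda^{\aleph_0}=\lambda$, we build one ultrafilter which does this simultaneously for the random graph and all the generic clique-free hypergraphs $T_{n,k}$, $n>k\geq 2$. The proofs use ultrafilters invariant under a large group of automorphisms of a Boolean algebra.
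\end{abstract}

\maketitle

A model is \emph{exactly $\mu$-saturated} if it is $\mu$-saturated and not $\mu^+$-saturated. When $\mu$ is singular, no dense linear order is exactly $\mu$-saturated, because the cofinalities of a cut are regular. Malliaris and Shelah \cite{MS1051} showed that every theory with $SOP_2$ inherits this compactness in a suitable pseudo-elementary class, and asked whether that characterizes $SOP_2$. They also raised the corresponding question for regular ultrapowers, in its first unstable case. Given a singular $\lambda$, is there a regular ultrafilter whose ultrapowers of the random graph are exactly $\lambda$-saturated? We prove that the answer depends only on the cofinality.

\begin{ftheorem}[Theorem \ref{t:rg}]
Let $\aleph_0<\mu\leq\lambda$. There is a regular ultrafilter on $\lambda$ whose ultrapowers of the random graph are exactly $\mu$-saturated if and only if $\cf(\mu)>\aleph_0$.
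\end{ftheorem}

No assumption on cardinal arithmetic is made. The obstruction at countable cofinality applies to every unstable theory, Theorem \ref{t:omega}.

Exact saturation is not special to the random graph. For $n>k\geq2$, let $T_{n,k}$ be the theory of the generic $(k+1)$-uniform hypergraph with no clique on $n+1$ vertices. These simple theories were used in \cite{MS1050} to show that Keisler's order has infinitely many classes.

\begin{ftheorem}[Theorem \ref{t:hyp}]
Let $\aleph_0<\mu=\mu^{\aleph_0}\leq\lambda$. There is a single regular ultrafilter on $\lambda$ whose ultrapowers are exactly $\mu$-saturated for the random graph, for every $T_{n,k}$, and more generally for every free hypergraph theory in the sense of Definition \ref{d:free}.
\end{ftheorem}

This applies, for instance, to every singular strong limit cardinal of uncountable cofinality.

The closest earlier results concern models which need not be ultrapowers. Kaplan, Shelah and Simon \cite{KSS} built exactly $\mu$-saturated models of simple theories for singular $\mu$ with $\cf(\mu)>|T|$, assuming $2^\mu=\mu^+$ and $\square_\mu$. Kaplan, Ramsey and Shelah \cite{KRS}, also under set-theoretic hypotheses, found such models among the reducts of models of any given $T_1\supseteq T$ with $|T_1|=|T|$. Since ultrapowers commute with reducts, an ultrafilter must handle all $T_1$, of all sizes, at once; see Corollary \ref{c:pc}.

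From those papers we take the idea of protecting a sequence of length $\mu$ on which each element of the model has little influence. The passage from Boolean algebras to regular ultrafilters is the separation of variables of \cite{MS999}. Forcing with finite conditions to saturate hypergraph theories appears in \cite{U2}, and Ramsey theory is used to control saturation in \cite{MS1124}.

The main difficulty here is that the Boolean algebra must be complete. Each completion adds elements which we did not choose, and the ultrafilter must be extended to them without realizing the protected type. We handle this by letting a direct sum of $\mu$ copies of $\operatorname{Aut}(\Q,<)$ act on the whole construction. Invariance of an ultrafilter survives completions by Ramsey's theorem, Lemma \ref{l:ramsey}. The key step, Lemma \ref{l:step}, realizes a small type together with all its conjugates, in such a way that every new element is fixed by almost all the summands.

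We do not settle the two larger questions of \cite{MS1051}: whether $SOP_2$ characterizes maximality in Keisler's order, and whether it characterizes the failure of pseudo-elementary exact saturation. All the theories saturated by our construction are simple.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background on regular ultrafilters and hypergraphs}\label{s:back}

\begin{conv}
Theories are complete and countable unless otherwise stated. We identify an element of $M^\lambda/\de$ with a fixed representative $\lambda\to M$. For an element $a$ of a Boolean algebra, $a^{[1]}=a$ and $a^{[0]}=\neg a$.
\end{conv}

A filter on $\lambda$ is \emph{regular} if it contains a family indexed by $\lambda$ such that each $s<\lambda$ lies in finitely many members. It is \emph{good} if for every family $\langle Z_u:u\in[\lambda]^{<\omega}\rangle$ of its members there are members $Y_i$, $i<\lambda$, with $\bigcap_{i\in u}Y_i\subseteq Z_u$ for all nonempty $u$.

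We quote three results. The first is the existence theorem of Malliaris and Shelah \cite[Theorem 8.1]{MS999}; for this form, see \cite{Pa} or \cite{U1}.

\begin{thmlit}\label{t:exist}
Let $\fB$ be a complete Boolean algebra with the $\lambda^+$-c.c.\ and $|\fB|\leq2^\lambda$. There is a surjective homomorphism $\jj:\mathcal{P}(\lambda)\to\fB$ such that $\jj^{-1}(\{1\})$ is a regular good filter.
\end{thmlit}

\begin{thmlit}[Solovay and Tennenbaum \cite{ST}]\label{t:st}
Let $\langle\fA_\xi:\xi\leq\delta\rangle$ be complete Boolean algebras, each a complete subalgebra of the later ones, where $\delta$ is a limit ordinal. Suppose that at each limit $\xi\leq\delta$, $\bigcup_{\zeta<\xi}\fA_\zeta$ is dense in $\fA_\xi$. If $\fA_\xi$ is c.c.c.\ for all $\xi<\delta$, so is $\fA_\delta$.
\end{thmlit}

\begin{thmlit}[Product Ramsey theorem, see \cite{GRS}]\label{t:prod}
Let $k\leq m<\omega$ and let $F$ be finite. For every finite coloring of $\prod_{\alpha\in F}[\Q]^k$ there are $R_\alpha\in[\Q]^m$, $\alpha\in F$, such that $\prod_{\alpha\in F}[R_\alpha]^k$ is monochromatic.
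\end{thmlit}

\begin{defn}[Free hypergraph theories]\label{d:free}
Let $r\geq2$. Let $\ff$ be a set of finite $r$-uniform hypergraphs, each having more than $r$ vertices, any three of which lie in a common edge. An $r$-uniform hypergraph is \emph{$\ff$-free} if it contains no copy, induced or not, of a member of $\ff$. The \emph{free hypergraph theory} $T_\ff$ is the theory of the Fra\"iss\'e limit of the finite $\ff$-free hypergraphs.
\end{defn}

The limit exists because the class is closed under free amalgamation. The theory $T_\ff$ eliminates quantifiers. In each of its models, every $\ff$-free extension of a finite induced subhypergraph by one new vertex is realized infinitely often. The random graph is the case $r=2$, $\ff=\emptyset$. We obtain $T_{n,k}$ by taking $r=k+1$ and forbidding the clique on $n+1$ vertices.

\section{Countable cofinality}\label{s:omega}

We begin with the obstruction. The first step of the proof is a form of Shelah's argument relating instability to the coinitiality of the nonstandard integers, \cite[VI.4]{Sh}.

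\begin{theorem}\label{t:omega}
Let $T$ be unstable, $M\models T$, and $\de$ a regular ultrafilter on $\lambda$. If $\mu>\cf(\mu)=\aleph_0$ and $M^\lambda/\de$ is $\mu$-saturated, then it is $\mu^+$-saturated.
\end{theorem}

\begin{proof}
Fix a nonstandard $h\in\omega^\lambda/\de$ and infinite cardinals $\mu_n$ increasing to $\mu$.

\step{Step 1: Any set $X$ of at most $\mu$ nonstandard elements of $\omega^\lambda/\de$ has a nonstandard strict lower bound.}
First assume $|X|<\mu$ and, without loss of generality, $h\in X$. Let $\varphi(\bar x,\bar y)$ have the order property. For each $n$ choose tuples $\bar c^n_k,\bar d^n_k$ in $M$, $k\leq n$, with $M\models\varphi(\bar c^n_k,\bar d^n_l)$ iff $k\leq l$. For $m:\lambda\to\omega$ put $\bar d_m(s)=\bar d^{\,h(s)}_{\min(m(s),h(s))}$. The set
\[ \{\neg\varphi(\bar x,\bar d_k):k<\omega\}\cup\{\varphi(\bar x,\bar d_m):m\in X\} \]
is finitely satisfiable in $M^\lambda/\de$, so is realized by some $\bar c$. Let $m_*(s)$ be the least $l\leq h(s)$ with $M\models\varphi(\bar c(s),\bar d^{\,h(s)}_l)$, which exists for $\de$-almost all $s$. Then $m_*$ is nonstandard and $m_*\leq m$ for all $m\in X$, so $m_*-1$ is as required.

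If $|X|=\mu$, write $X$ as a countable union of smaller sets. Bound each of them, then bound the countably many bounds.

\step{Step 2: Realizing a type.}
Let $p=\{\varphi_i(x,\bar a_i):i<\mu\}$ be a type in $M^\lambda/\de$, and let $c_n$ realize its first $\mu_n$ formulas. For $i<\mu$ choose $k_i$ with $i<\mu_{k_i}$ and put
\[ m_i(s)=\min\bigl(\{h(s)\}\cup\{n\geq k_i:M\models\neg\varphi_i(c_n(s),\bar a_i(s))\}\bigr). \]
Each $m_i$ is nonstandard. By Step 1 there is a nonstandard $m$ with $m<m_i$ for all $i$. For each $i$ we have $k_i\leq m(s)<m_i(s)$ for almost all $s$. Hence $s\mapsto c_{m(s)}(s)$ realizes $p$.
\end{proof}

\section{Supports and invariant ultrafilters}\label{s:supp}

\begin{hyp}\label{h:main}
Until Conclusion \ref{c:main}, we fix cardinals $\aleph_0<\mu\leq\lambda$, a set $\Lambda$ of size $\mu$, and a proper $\sigma$-ideal $J$ on $\Lambda$ containing all subsets of size $<\mu$.
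\end{hyp}

\begin{defn}
Call $J$ \emph{good} if for every $\nu<\mu$ and every family $\langle A_t:t\in[\nu]^{<\omega}\rangle$ in $J$ there are $S_\beta\in J$, $\beta<\nu$, with $A_t\subseteq\bigcup_{\beta\in t}S_\beta$ for all nonempty $t$.
\end{defn}

\begin{claim}\label{c:ideal}
If $\cf(\mu)>\aleph_0$, there are $\Lambda,J$ as in \ref{h:main}. If $\mu^{\aleph_0}=\mu$, we may take $J$ good.
\end{claim}

\begin{proof}
For the first statement, take $\Lambda=\mu$ and $J=[\mu]^{<\mu}$.

For the second, take $\Lambda=[\mu]^{\aleph_0}$ and let $J$ be the nonstationary ideal. Fewer than $\mu$ countable sets do not cover $\mu$, so they form a nonstationary set. Given the $A_t$, choose clubs $C_t$ disjoint from them. The diagonal intersection
\[ C=\{N\in\Lambda: N\in C_t\text{ for all finite }t\subseteq N\cap\nu\} \]
is a club. Let $S_\beta=\Lambda\setminus\{N\in C:\beta\in N\}$, a member of $J$. If $t\neq\emptyset$ and $N\notin\bigcup_{\beta\in t}S_\beta$, then $t\subseteq N\in C$. So $N\in C_t$ and $N\notin A_t$.
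\end{proof}

\begin{defn}
Let $G=\bigoplus_{\alpha\in\Lambda}G_\alpha$, where each $G_\alpha$ is $\operatorname{Aut}(\Q,<)$. Thus each $g\in G$ has finitely many nontrivial coordinates $g_\alpha$. Let $x$ belong to a set on which $G$ acts.
\begin{enumerate}
\item A finite $Q\subseteq\Q$ \emph{supports $x$ at $\alpha$} if every member of $G_\alpha$ fixing $Q$ pointwise fixes $x$.
\item $x$ is \emph{finitary} if at each $\alpha$ some finite set supports it.
\item $\mv(x)=\{\alpha\in\Lambda:\text{some member of }G_\alpha\text{ moves }x\}$.
\end{enumerate}
\end{defn}

The existence of least supports goes back to Mostowski \cite{Mo}. We include the short proof.

\begin{claim}\label{c:least}
A finitary $x$ has a least support $\supp_\alpha(x)$ at each $\alpha$. Moreover, for $g,g'\in G$:
\begin{enumerate}
\item $\supp_\alpha(gx)=g_\alpha[\supp_\alpha(x)]$;
\item $gx=g'x$ iff $g_\alpha$ and $g'_\alpha$ agree on $\supp_\alpha(x)$ for every $\alpha$.
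\end{enumerate}
\end{claim}

\begin{proof}
Suppose $Q,Q'$ support $x$ at $\alpha$ and $q\in Q\setminus Q'$. Let $K\leq G_\alpha$ be the pointwise stabilizer of $Q\setminus\{q\}$. The $K$-orbit $O$ of $q$ is an open interval. For $g\in K$ the element $gx$ depends only on $g(q)$; call it $x_{g(q)}$. Then $gx_o=x_{g(o)}$ for $o\in O$, $g\in K$.

Some member of $K$ fixes $Q'$ pointwise and moves $q$ upward, so $x_q=x_{q'}$ for some $q'>q$ in $O$. As $K$ is transitive on increasing pairs from $O$, all the $x_o$ are equal. Thus $Q\setminus\{q\}$ supports $x$. It follows that a support of least size is contained in every support.

Clause (1) holds because different summands commute. If $gx=g'x$, then by (1) the increasing maps $g_\alpha,g'_\alpha$ send the finite set $\supp_\alpha(x)$ onto the same set, so they agree on it. Conversely, if they agree on it for all $\alpha$, then $g^{-1}g'$ is a finite product of elements fixing $x$.
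\end{proof}

\begin{defn}[Positions]
A \emph{position} is a map $f:\Lambda\times\{0,1\}\to\Q$ such that $f(\alpha,0)<f(\alpha,1)$ for all $\alpha$, and $(f(\alpha,0),f(\alpha,1))=(0,1)$ for all but finitely many $\alpha$. The group $G$ acts transitively on positions by $(gf)(\alpha,i)=g_\alpha(f(\alpha,i))$.
\begin{enumerate}
\item Let $f_*$ be the position with $f_*(\alpha,i)=i$, and let $H$ be its stabilizer.
\item For $S\subseteq\Lambda$, write $f\rstr S$ for the restriction of $f$ to $S\times\{0,1\}$.
\item If $x$ is fixed by $H$, let $x^f=gx$ for any $g$ with $gf_*=f$, and let $\ess(x)=\{(\alpha,i):i\in\supp_\alpha(x)\}$.
\end{enumerate}
\end{defn}

If $x$ is fixed by $H$, then $\ess(x)\subseteq\mv(x)\times\{0,1\}$, and Claim \ref{c:least}(2) says that
\begin{equation}\label{e:ess}
x^f=x^{f'}\iff f\text{ and }f'\text{ agree on }\ess(x).
\end{equation}

The next claim explains why the size of a type matters. To keep the conjugates of $\nu$ distinct elements apart, it is enough to control $\nu$ summands, however many summands move those elements.

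\begin{claim}[Separation]\label{c:sep}
Let $\nu$ be infinite and let $x_\gamma$, $\gamma<\nu$, be $H$-fixed elements of a set on which $G$ acts. There is $I\subseteq\Lambda$ with $|I|\leq\nu$ such that whenever $f\rstr I=f'\rstr I$ and $x_\gamma^f=x_\delta^{f'}$, we have $x_\gamma=x_\delta$.
\end{claim}

\begin{proof}
For each pair with $\ess(x_\gamma)\neq\ess(x_\delta)$, put into $I$ one $\alpha$ with $\supp_\alpha(x_\gamma)\neq\supp_\alpha(x_\delta)$. Suppose $f\rstr I=f'\rstr I$ and $x_\gamma^f=x_\delta^{f'}$. By Claim \ref{c:least}(1), for every $\alpha$,
\[ \{f(\alpha,i):i\in\supp_\alpha(x_\gamma)\}=\{f'(\alpha,i):i\in\supp_\alpha(x_\delta)\}. \]
For $\alpha\in I$ this gives $\supp_\alpha(x_\gamma)=\supp_\alpha(x_\delta)$. So $\ess(x_\gamma)=\ess(x_\delta)$ by the choice of $I$. Since positions are increasing at each $\alpha$, the same equation now shows that $f,f'$ agree on $\ess(x_\delta)$. Hence $x_\gamma^f=x_\delta^{f'}=x_\delta^f$, and $x_\gamma=x_\delta$.
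\end{proof}

Suppose $G$ acts by automorphisms on a complete Boolean algebra $\fA$. The finitary elements form a $G$-invariant subalgebra $\fA^{\fin}$, which need not be complete. The $H$-fixed elements form a complete subalgebra $\fA^H$ of $\fA$, contained in $\fA^{\fin}$.

The following is an instance of a well known argument. It appears in Halpern's work on the prime ideal theorem \cite{Ha} and in Pestov's proof that $\operatorname{Aut}(\Q,<)$ is extremely amenable \cite{Pe}.

\begin{lemma}\label{l:ramsey}
Every $G$-invariant proper filter on $\fA^{\fin}$ extends to a $G$-invariant ultrafilter on $\fA^{\fin}$.
\end{lemma}

\begin{proof}
Let $Y\subseteq\fA^{\fin}$ and $\Gamma\subseteq G$ be finite. By compactness of the Stone space, it suffices to find an ultrafilter extending the filter which contains $y$ iff it contains $gy$, for all $y\in Y$ and $g\in\Gamma$.

Let $\mathcal V$ be any ultrafilter extending the filter. Choose a finite $F\subseteq\Lambda$ with $\Gamma\subseteq G_F:=\bigoplus_{\alpha\in F}G_\alpha$. Choose a finite $Q$ supporting every $y\in Y$ at every $\alpha\in F$, and a finite $Q'\supseteq Q$ containing $g_\alpha[Q]$ for all $g\in\Gamma$, $\alpha\in F$.

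For $k\in G_F$, the set $\{y\in Y:ky\in\mathcal V\}$ depends only on $\langle k_\alpha[Q]:\alpha\in F\rangle$. This defines a finite coloring of $\prod_{\alpha\in F}[\Q]^{|Q|}$. Take homogeneous sets $R_\alpha$ of size $|Q'|$ from Theorem \ref{t:prod}, and $k\in G_F$ with $k_\alpha[Q']=R_\alpha$. Then $ky\in\mathcal V$ iff $kgy\in\mathcal V$, for $y\in Y$ and $g\in\Gamma$. The ultrafilter $\{a:ka\in\mathcal V\}$ extends the given filter, by invariance, and is as required.
\end{proof}

\section{Symmetric pairs and their extensions}\label{s:step}

\begin{defn}
A \emph{symmetric pair} $(\fA,\uu)$ consists of:
\begin{enumerate}
\item a complete c.c.c.\ Boolean algebra $\fA$ of size $\leq2^\lambda$, with an action of $G$ by automorphisms such that $\mv(a)\in J$ for all $a\in\fA$;
\item a $G$-invariant ultrafilter $\uu$ on $\fA^{\fin}$.
\end{enumerate}
We say $(\fA',\uu')$ \emph{extends} $(\fA,\uu)$ if $\fA$ is a complete subalgebra of $\fA'$, the actions agree on $\fA$, and $\uu\subseteq\uu'$.
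\end{defn}

It suffices to check $\mv(a)\in J$ on a dense set. Indeed, by the c.c.c.\ every element is a countable join from that set, and $J$ is a $\sigma$-ideal.

\begin{defn}[Names]
For a set $X$, an \emph{$X$-name} in $\fA$ is a family $b=\langle b(\beta):\beta\in X\rangle$ of pairwise disjoint elements, possibly zero, with join $1$. Put
\[ \bv{b=b'}=\bigvee_{\beta\in X}\bigl(b(\beta)\wedge b'(\beta)\bigr). \]
The group acts on names by $(gb)(\beta)=g(b(\beta))$. For finitary names $b,b'$ we have $\bv{b=b'}\in\fA^{\fin}$, and we write $b\approx b'$ when $\bv{b=b'}\in\uu$.
\end{defn}

The relation $\approx$ is a $G$-invariant equivalence relation, so $G$ acts on its classes $[b]$.

We will realize types by two operations. The first colors a set of names in a prescribed way. The second joins the names by a graph all of whose cliques belong to a prescribed family. The next definition combines them. One should think of $c_t$ as the truth value of ``$t$ is allowed to be a clique.''

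\begin{defn}\label{d:task}
A \emph{task} over $(\fA,\uu)$ consists of an infinite cardinal $\nu<\mu$, $\nu$-names $b_\gamma$ in $\fA^H$ and signs $\epsilon_\gamma\in\{0,1\}$ for $\gamma<\nu$, and elements $c_t\in\fA^H$ for finite $t\subseteq\nu$, such that:
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item if $b_\gamma\approx b_\delta$ then $\epsilon_\gamma=\epsilon_\delta$;
\item if $t\subseteq t'$ then $c_{t'}\leq c_t$;
\item for every finite $u\subseteq\nu$,
\[ c[u]:=\bigvee_{\pi:u\to\nu}\Bigl(c_{\pi[u]}\wedge\bigwedge_{\gamma\in u}b_\gamma(\pi(\gamma))\Bigr)\in\uu; \]
\item there are $S_\beta\in J$, $\beta<\nu$, with $\mv(c_t)\subseteq\bigcup_{\beta\in t}S_\beta$ for all nonempty $t$.
\end{enumerate}
A \emph{solution} in an extension $(\fA',\uu')$ consists of elements $z_\beta$ and $e_{\beta\beta'}=e_{\beta'\beta}$ of $(\fA')^H$, for distinct $\beta,\beta'<\nu$, such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
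\item $\bigwedge_{\{\beta,\beta'\}\in[t]^2}e_{\beta\beta'}\leq c_t$ for all finite $t\subseteq\nu$ with $|t|\geq2$;
\item $x_\gamma:=\bigvee_\beta\bigl(b_\gamma(\beta)\wedge z_\beta^{[\epsilon_\gamma]}\bigr)\in\uu'$ for all $\gamma$;
\item $y_{\gamma\delta}:=\bigvee_{\beta\neq\beta'}\bigl(b_\gamma(\beta)\wedge b_\delta(\beta')\wedge e_{\beta\beta'}\bigr)\in\uu'$ whenever $b_\gamma\not\approx b_\delta$.
\end{enumerate}
\end{defn}

Condition (T4) is automatic if $J$ is good, and also if every $c_t$ is $1$. Tasks and solutions remain so in further extensions.

\begin{lemma}[Extension lemma]\label{l:step}
Every task over a symmetric pair has a solution in some extension of that pair.
\end{lemma}

\begin{proof}
Apply Claim \ref{c:sep} to the classes $[b_\gamma]$ to obtain $I$. Since $|I|\leq\nu<\mu$, we have $I\in J$. So we may take the sets in (T4) to satisfy $I\subseteq S_\beta$ for all $\beta$.

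\step{Step 1: Vertices.}
A \emph{vertex} is a pair $v_\beta^f=(\beta,f\rstr S_\beta)$, where $\beta<\nu$ and $f$ is a position. The group acts on vertices by $gv_\beta^f=v_\beta^{gf}$, and $\mv(v_\beta^f)\subseteq S_\beta$. Call two vertices \emph{compatible} if they have the form $v_\beta^f,v_{\beta'}^f$ with $\beta\neq\beta'$ and the same $f$.

Let $K$ be a finite set of pairwise compatible vertices, $|K|\geq2$. The union of their second coordinates is a function, and extends to a position $f$. Thus $K=\{v_\beta^f:\beta\in t\}$ for a unique $t$. Put $c_K=c_t^f$. By (T4) and \eqref{e:ess}, this does not depend on the choice of $f$. Note that $gc_K=c_{gK}$.

\step{Step 2: The algebra.}
Let $\mathbb P$ be the set of quadruples $(p,W,h,E)$ such that:
\begin{itemize}
\item $p\in\fA\setminus\{0\}$, $W$ is a finite set of vertices, and $h:W\to\{0,1\}$;
\item $E$ is a set of compatible pairs from $W$;
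\item $p\leq c_K$ for every clique $K$ of the graph $(W,E)$ with $|K|\geq2$.
\end{itemize}
Let $(p',W',h',E')\leq(p,W,h,E)$ when $p'\leq p$, $W'\supseteq W$, $h'\supseteq h$ and $E'\cap[W]^2=E$. Let $\fA'$ be the Boolean completion of $\mathbb P$. We identify conditions with their images in $\fA'$.

The map $p\mapsto(p,\emptyset,\emptyset,\emptyset)$ is a complete embedding, because the first coordinate of a condition may be shrunk at will. So we regard $\fA$ as a complete subalgebra of $\fA'$. There are at most $\mu$ vertices, so $|\mathbb P|\leq2^\lambda$.

To see that $\mathbb P$ is c.c.c., take uncountably many conditions. We may assume that their vertex sets form a $\Delta$-system and that their colorings and graphs agree on the root. Since $\fA$ is c.c.c., two of them, $(p,W,h,E)$ and $(p',W',h',E')$, have $p\wedge p'\neq0$. In $E\cup E'$ no edge joins $W\setminus W'$ to $W'\setminus W$, so every clique is a clique of $E$ or of $E'$. Hence $(p\wedge p',W\cup W',h\cup h',E\cup E')$ is a common extension. It follows that $|\fA'|\leq2^\lambda$.

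The group acts on $\mathbb P$ by automorphisms, hence on $\fA'$, extending its action on $\fA$. For each condition,
\[ \mv(p,W,h,E)\subseteq\mv(p)\cup\bigcup_{v\in W}\mv(v)\in J. \]
Thus $\mv(a)\in J$ for all $a\in\fA'$.

\step{Step 3: The solution.}
For a vertex $v$, let $z_v$ be the join of the conditions with $h(v)=1$. For compatible $v,v'$, let $e_{vv'}$ be the join of the conditions with $\{v,v'\}\in E$. A condition with $v\in W$ lies below $z_v^{[h(v)]}$. A condition with $v,v'\in W$ lies below $e_{vv'}$ if $\{v,v'\}\in E$, and below $\neg e_{vv'}$ otherwise.

Write $v_\beta=v_\beta^{f_*}$, and put $z_\beta=z_{v_\beta}$ and $e_{\beta\beta'}=e_{v_\beta v_{\beta'}}$. These elements are fixed by $H$. Given $t$, the conditions with $W\supseteq\{v_\beta:\beta\in t\}$ are dense, since isolated vertices can always be added. If such a condition lies below the meet in (S1), these vertices form a clique, so it lies below $c_t$. This proves (S1).

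Define $x_\gamma$ and $y_{\gamma\delta}$ as in \ref{d:task}. We will show that
\begin{equation}\label{e:fip}
\uu\cup\{x_\gamma^f:\gamma<\nu,\ f\text{ a position}\}\cup\{y_{\gamma\delta}^f:b_\gamma\not\approx b_\delta,\ f\text{ a position}\}
\end{equation}
has the finite intersection property. This is a $G$-invariant subset of $(\fA')^{\fin}$. So Lemma \ref{l:ramsey} will then give an invariant ultrafilter $\uu'$ containing it, and (S2), (S3) will hold.

\step{Step 4: A candidate condition.}
Let $a\in\uu$. Let $u\subseteq\nu$, $F\subseteq\Lambda$ and $Q\subseteq\Q$ be finite, with $0,1\in Q$. Let $\Phi$ be the finite set of positions which take values in $Q$ and agree with $f_*$ outside $F$. It suffices to find a condition below $a$ and below all the $x_\gamma^f,y_{\gamma\delta}^f$ in \eqref{e:fip} with $\gamma,\delta\in u$ and $f\in\Phi$.

By (T3) and invariance, $c[u]^f\in\uu$ for all $f$. Shrink $a$ within $\uu$ so that it lies below $c[u]^f$ for all $f\in\Phi$. Shrink it further so that, for all $\gamma,\delta\in u$ and $f,f'\in\Phi$, it lies below whichever of $\bv{b_\gamma^f=b_\delta^{f'}}$ and its complement is in $\uu$.

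Now choose a nonzero $p\leq a$ in $\fA$ and ordinals $\beta(\gamma,f)$ such that $p\leq b_\gamma^f(\beta(\gamma,f))$ for all $\gamma\in u$, $f\in\Phi$. We do not require $p\in\uu$. Writing $t(f)=\{\beta(\gamma,f):\gamma\in u\}$, we have
\begin{equation}\label{e:values}
\beta(\gamma,f)=\beta(\delta,f')\iff b_\gamma^f\approx b_\delta^{f'},\qquad\text{and}\qquad p\leq c_{t(f)}^f.
\end{equation}
Put
\[ v(\gamma,f)=v^f_{\beta(\gamma,f)},\qquad W_f=\{v(\gamma,f):\gamma\in u\},\]
\[ W=\bigcup_{f\in\Phi}W_f,\qquad E=\bigcup_{f\in\Phi}[W_f]^2. \]
All pairs in $E$ are compatible. If $v(\gamma,f)=v(\delta,f')$, then $f\rstr I=f'\rstr I$ and $b_\gamma^f\approx b_\delta^{f'}$. So by the choice of $I$,
\begin{equation}\label{e:same}
v(\gamma,f)=v(\delta,f')\implies b_\gamma\approx b_\delta.
\end{equation}
By (T1), the rule $h(v(\gamma,f))=\epsilon_\gamma$ therefore defines a function on $W$.

\step{Step 5: Every clique of $(W,E)$ lies in a single $W_f$.}
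Let $v=v(\gamma,f)$, $\beta=\beta(\gamma,f)$ and $f'\in\Phi$. We first show that
\begin{equation}\label{e:box}
v\in W_{f'}\iff f'\text{ agrees with }f\text{ on }\ess([b_\gamma])\cup(S_\beta\times\{0,1\}).
\end{equation}
If the right side holds, then $b_\gamma^{f'}\approx b_\gamma^f$ by \eqref{e:ess}. So $\beta(\gamma,f')=\beta$, and $v(\gamma,f')=v$. Conversely, suppose $v=v(\delta,f')$. Then $f\rstr S_\beta=f'\rstr S_\beta$. By \eqref{e:same} and \eqref{e:values}, $b_\gamma^{f'}\approx b_\delta^{f'}\approx b_\gamma^f$. So $f,f'$ agree on $\ess([b_\gamma])$ by \eqref{e:ess}. This proves \eqref{e:box}.

Thus each $v\in W$ prescribes certain values of a position, and $v\in W_{f'}$ exactly when $f'\in\Phi$ takes those values. Let $K$ be a clique. Any two of its members, equal or not, lie in a common $W_f$, so their prescriptions are jointly met by a member of $\Phi$. In particular no argument $(\alpha,i)$ receives two different prescribed values.

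Fix $\alpha\in\Lambda$. Choose at most two members of $K$ which between them prescribe all the values that $K$ prescribes at $(\alpha,0)$ and $(\alpha,1)$. A member of $\Phi$ meeting their prescriptions meets all prescriptions of $K$ at $\alpha$. Since $\Phi$ is a product over $\alpha$, these choices combine into one $f\in\Phi$ meeting all prescriptions of $K$. Then $K\subseteq W_f$.

\step{Step 6: Finish.}
Let $K$ be a clique with $|K|\geq2$, and take $f\in\Phi$ with $K\subseteq W_f$. Then $c_K=c_t^f$ for some $t\subseteq t(f)$, so $p\leq c_K$ by \eqref{e:values} and (T2). Hence $(p,W,h,E)\in\mathbb P$.

This condition lies below $a$. It lies below $b_\gamma^f(\beta(\gamma,f))\wedge z_{v(\gamma,f)}^{[\epsilon_\gamma]}$, hence below $x_\gamma^f$. If $b_\gamma\not\approx b_\delta$, then $\beta(\gamma,f)\neq\beta(\delta,f)$ and $\{v(\gamma,f),v(\delta,f)\}\in E$, so it lies below $y_{\gamma\delta}^f$. Thus \eqref{e:fip} has the finite intersection property.
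\end{proof}

\begin{disc}
Goodness of $J$ is needed only to obtain \textup{(T4)}. For singular $\mu$, the ideal $[\mu]^{<\mu}$ is not good. To see this, let $\kappa=\cf(\mu)$, let $\langle\mu_i:i<\kappa\rangle$ be infinite cardinals increasing to $\mu$, and fix injections $\rho_\beta:\beta\to\kappa$ for $\beta<\kappa^+$. Put $A_{\{\beta',\beta\}}=\mu_{\rho_\beta(\beta')}$ for $\beta'<\beta$. For any choice of small sets $S_\beta$, some $\kappa^+$ of them have size at most one $\mu_i$, and these cannot cover the corresponding $A_{\{\beta',\beta\}}$. This is why the hypergraph theorem uses the nonstationary ideal.
\end{disc}

\section{Building the ultrafilter}\label{s:build}

\begin{theorem}\label{t:pair}
There are a symmetric pair $(\fA,\uu)$ and $\omega$-names $n_{\alpha,i}$ in $\fA^H$, for $\alpha\in\Lambda$ and $i\in\{0,1\}$, such that:
\begin{enumerate}
\item every task over $(\fA,\uu)$ has a solution in $(\fA,\uu)$;
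\item the names $n_{\alpha,i}$ are pairwise $\not\approx$;
\item for every sequence $\langle z_k:k<\omega\rangle$ in $\fA^H$ there is $\alpha\in\Lambda$ with
\[ \bigvee_{k<\omega}\bigl(n_{\alpha,0}(k)\wedge z_k\bigr)\in\uu\iff\bigvee_{k<\omega}\bigl(n_{\alpha,1}(k)\wedge z_k\bigr)\in\uu. \]
\end{enumerate}
\end{theorem}

\begin{proof}
We build an increasing chain of symmetric pairs $(\fA_\xi,\uu_\xi)$, $\xi\leq2^\lambda$.

\step{Step 1: The first pair.}
Let $\fA_0$ be the completion of the poset of finite partial functions $\Lambda\times\Q\to\omega$. Let $n_{\alpha,q}$ be the name for the value at $(\alpha,q)$. The group acts by permuting coordinates, so that $gn_{\alpha,q}=n_{\alpha,g_\alpha(q)}$. The algebra is c.c.c., and each condition is moved by only finitely many summands. The names $n_{\alpha,0},n_{\alpha,1}$ lie in $\fA_0^H$.

The elements $\neg\bv{n_{\alpha,q}=n_{\alpha',q'}}$, for $(\alpha,q)\neq(\alpha',q')$, form an invariant family of finitary elements with the finite intersection property. Extend it to $\uu_0$ by Lemma \ref{l:ramsey}. This ensures (2).

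\step{Step 2: Limits.}
At a limit $\delta$, let $\fA_\delta$ be the completion of $\bigcup_{\xi<\delta}\fA_\xi$. It is c.c.c.\ by Theorem \ref{t:st}, so it has size $\leq2^\lambda$. The action extends uniquely to it, and $\mv(a)\in J$ on a dense set. The union of the earlier ultrafilters generates an invariant proper filter on $\fA_\delta^{\fin}$. Extend this to $\uu_\delta$ by Lemma \ref{l:ramsey}.

\step{Step 3: Successors.}
At a successor stage, solve one task by Lemma \ref{l:step}. There are at most $(2^\lambda)^\lambda=2^\lambda$ tasks over each pair. So by the usual bookkeeping we can treat every task over every $(\fA_\xi,\uu_\xi)$, $\xi<2^\lambda$, at some later stage.

\step{Step 4: Finish.}
Let $(\fA,\uu)$ be the last pair. Since $\cf(2^\lambda)>\lambda$ and $\fA$ is c.c.c., we have $\fA=\bigcup_{\xi<2^\lambda}\fA_\xi$, and every task over $(\fA,\uu)$ is a task over some earlier pair. This gives (1).

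For (3), choose $\alpha\notin\bigcup_k\mv(z_k)$, which is possible because $J$ is a proper $\sigma$-ideal. Any $g\in G_\alpha$ with $g_\alpha(0)=1$ fixes every $z_k$ and sends $n_{\alpha,0}$ to $n_{\alpha,1}$. So it sends the first join to the second, and (3) follows from invariance of $\uu$.
\end{proof}

\begin{defn}\label{d:D}
Fix $(\fA,\uu)$ as in Theorem \ref{t:pair} and let $\fB=\fA^H$. This is a complete c.c.c.\ algebra of size $\leq2^\lambda$. Take $\jj:\mathcal P(\lambda)\to\fB$ from Theorem \ref{t:exist}, and let
\[ \de_0=\jj^{-1}(\{1\}),\qquad\de=\jj^{-1}(\uu\cap\fB). \]
\end{defn}

Then $\de$ is an ultrafilter on $\lambda$, and it is regular because it contains $\de_0$.

\section{Exact saturation}\label{s:exact}

In the next two lemmas, $M$ is a model of a free hypergraph theory $T_\ff$ with $r$-ary edge relation $R$, and $N=M^\lambda/\de$ for the ultrafilter of Definition \ref{d:D}.

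\begin{lemma}\label{l:omit}
$N$ is not $\mu^+$-saturated.
\end{lemma}

\begin{proof}
Choose in $M$ an infinite set containing no edge. List it without repetition as an $(r-2)$-tuple $\bar d$ followed by $\langle m_k:k<\omega\rangle$.

For each $(\alpha,i)$ choose sets $X_k\subseteq\lambda$ with $\jj(X_k)=n_{\alpha,i}(k)$. We may make them disjoint. The complement of their union has image $0$, as that image is disjoint from every $n_{\alpha,i}(k)$. So we may assume that they partition $\lambda$. Let $a_{\alpha,i}\in N$ take the value $m_k$ on $X_k$. For any sets $Y_k\subseteq\lambda$ we have
\begin{equation}\label{e:mix}
\jj\Bigl(\bigcup_k(X_k\cap Y_k)\Bigr)=\bigvee_k\bigl(n_{\alpha,i}(k)\wedge\jj(Y_k)\bigr),
\end{equation}
since the two sides agree below each $n_{\alpha,i}(k)$. By \eqref{e:mix} and \ref{t:pair}(2), the $a_{\alpha,i}$ are distinct in $N$. Consider
\[ p(x)=\{R(x,a_{\alpha,0},\bar d)\wedge\neg R(x,a_{\alpha,1},\bar d):\alpha\in\Lambda\}. \]
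Add to $\bar d$ and finitely many $m_k$ a new vertex $x$, with any choice of edges of the form $\{x,m_k\}\cup\bar d$. The result is $\ff$-free, since any $r+1$ vertices include two of the $m_k$, and these lie in no common edge. So $p$ is finitely satisfiable in $N$, by \L o\'s' theorem.

Suppose $c$ realizes $p$, and let $z_k=\jj(\{s:M\models R(c(s),m_k,\bar d)\})$. By \eqref{e:mix}, for every $\alpha$ the first join in \ref{t:pair}(3) is in $\uu$ and the second is not. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:sat}
If $\ff=\emptyset$ or $J$ is good, then $N$ is $\mu$-saturated.
\end{lemma}

\begin{proof}
It suffices to realize a nonalgebraic complete type $p(x)$ over distinct elements $a_\gamma$, $\gamma<\nu$, where $\nu<\mu$ is infinite. For $w\in[\nu]^{r-1}$, let $\epsilon_w=1$ if $p$ says that $\{x\}\cup\{a_\gamma:\gamma\in w\}$ is an edge, and $\epsilon_w=0$ otherwise. Let $\varphi_w(x,\bar a_w)\in p$ be the corresponding atomic or negated atomic formula. These formulas and the inequalities $x\neq a_\gamma$ imply $p$.

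\step{Step 1: Naming the parameters.}
Put $q_{\gamma\delta}=\jj(\{s:a_\gamma(s)=a_\delta(s)\})$ and
\[ b_\gamma(\beta)=q_{\beta\gamma}\wedge\neg\bigvee_{\beta'<\beta}q_{\beta'\gamma}. \]
So $b_\gamma$ is a $\nu$-name in $\fB$ for the least index of a parameter equal to $a_\gamma$. By transitivity of equality, $b_\gamma(\beta)\wedge b_\delta(\beta)\leq q_{\gamma\delta}$, and $b_\gamma(\beta),b_\delta(\beta)$ agree below $q_{\gamma\delta}$. Hence $\bv{b_\gamma=b_\delta}=q_{\gamma\delta}$, and the $b_\gamma$ are pairwise $\not\approx$.

For $t\in[\nu]^r$, let $d_t=\jj(\{s:\{a_\beta(s):\beta\in t\}\text{ is an edge}\})$. For finite $u\subseteq\nu$ and $\pi:u\to\nu$, write $b_\pi=\bigwedge_{\gamma\in u}b_\gamma(\pi(\gamma))$. Note that $b_\pi\leq q_{\pi(\gamma)\gamma}$ for all $\gamma\in u$. So below $b_\pi$, the values of atomic formulas are unchanged when each $a_\gamma$ is replaced by $a_{\pi(\gamma)}$.

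\step{Step 2: A coloring.}
For $w\in[\nu]^{r-1}$, define a $[\nu]^{<\omega}$-name by
\[ b_w(t)=\bigvee\{b_\pi:\ \pi:w\to\nu,\ \pi[w]=t\}. \]
If $\gamma\in w\setminus w'$, then $\bv{b_w=b_{w'}}\leq\bigvee_{\delta\in w'}q_{\gamma\delta}$. So the $b_w$ are pairwise $\not\approx$.

Identify $[\nu]^{r-1}$ and $[\nu]^{<\omega}$ with $\nu$. The $b_w$ and $\epsilon_w$, with every $c_t=1$, then form a task. By \ref{t:pair}(1) and (S2), there are $\ell_t\in\fB$, $t\in[\nu]^{<\omega}$, with
\[ x_w:=\bigvee_t\bigl(b_w(t)\wedge\ell_t^{[\epsilon_w]}\bigr)\in\uu\quad\text{for all }w. \]

\step{Step 3: A graph.}
Consider the $\fB$-valued hypergraph on $\nu\cup\{*\}$ in which $t\in[\nu]^r$ is an edge with value $d_t$, and $t\cup\{*\}$ is an edge with value $\ell_t$ for $t\in[\nu]^{r-1}$. For finite $t\subseteq\nu$, let $c_t$ be the value of the statement that its restriction to $t\cup\{*\}$ is $\ff$-free. This is a finite Boolean combination of the edge values.

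We check that the $b_\gamma$ and $c_t$, with all signs $1$, form a task. Conditions (T1) and (T2) are clear. Condition (T4) holds because either $J$ is good, or $\ff=\emptyset$ and every $c_t$ is $1$.

For (T3), let $u\subseteq\nu$ be finite. Let $X\in\de$ be the set of $s$ such that $\langle a_\gamma(s):\gamma\in u\rangle$ has the same quantifier-free type as $\langle a_\gamma:\gamma\in u\rangle$ has in $N$. Let
\[ a=\jj(X)\wedge\bigwedge_{w\in[u]^{r-1}}x_w\in\uu. \]
Suppose $\pi:u\to\nu$ and $a\wedge b_\pi\neq0$. Then $\pi$ is injective. By Steps 1 and 2, $a\wedge b_\pi$ decides the hypergraph on $\pi[u]\cup\{*\}$ to be isomorphic to the one which $p$ describes on $\{a_\gamma:\gamma\in u\}\cup\{x\}$. The latter is $\ff$-free, so $a\wedge b_\pi\leq c_{\pi[u]}$. Taking the join over $\pi$ gives $a\leq c[u]$.

Let $e_{\beta\beta'}$ and $y_{\gamma\delta}$ come from a solution of this task, and put
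\[ m_w=x_w\wedge\bigwedge_{\{\gamma,\delta\}\in[w]^2}y_{\gamma\delta}\in\uu\cap\fB. \]

\step{Step 4: Consistency.}
For finite $\ww\subseteq[\nu]^{r-1}$, let $Z_\ww$ be the set of $s<\lambda$ such that $\{\varphi_w(x,\bar a_w(s)):w\in\ww\}$ has infinitely many realizations in $M$. We claim that
\begin{equation}\label{e:refine}
\bigwedge_{w\in\ww}m_w\leq\jj(Z_\ww).
\end{equation}
Let $u=\bigcup\ww$. Partition $\lambda$ into finitely many cells according to the quantifier-free type of $\langle a_\gamma(s):\gamma\in u\rangle$. Consider nonzero $a\leq\bigwedge_{w\in\ww}m_w$ in $\fB$ such that $a\leq\jj(X)\wedge b_\pi$ for some cell $X$ and some $\pi:u\to\nu$, and such that $a$ decides all $d_t,\ell_t,e_{\beta\beta'}$ with indices from $\pi[u]$. Such elements are dense below the left side of \eqref{e:refine}. So it suffices to show $X\subseteq Z_\ww$ for each of them.

Let $s\in X$, and let $A$ be the hypergraph on $\pi[u]$ decided by $a$. By Step 1, $a_\gamma(s)\mapsto\pi(\gamma)$ is a well defined isomorphism from the induced hypergraph on $\{a_\gamma(s):\gamma\in u\}$ onto $A$. In particular $A$ is $\ff$-free. For $w\in\ww$, the inequality $a\leq m_w$ implies that:
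\begin{itemize}
\item $\pi$ is injective on $w$;
\item $a\leq\ell_{\pi[w]}^{[\epsilon_w]}$;
\item $a\leq e_{\beta\beta'}$ for all distinct $\beta,\beta'\in\pi[w]$.
\end{itemize}
Form $A^*$ by adding to $A$ the vertex $*$ and the edges $\pi[w]\cup\{*\}$ for $w\in\ww$ with $\epsilon_w=1$. By the second item, $\pi[w]\cup\{*\}$ is not an edge of $A^*$ when $w\in\ww$ and $\epsilon_w=0$.

Suppose $A^*$ contains a copy of a member of $\ff$. Its vertex set must be $t\cup\{*\}$ for some $t\subseteq\pi[u]$, and $|t|\geq r\geq2$. Any two members of $t$ lie in an edge together with $*$, hence in some $\pi[w]$. By the third item and (S1), $a\leq c_t$. But $a$ lies below the value of every edge of the copy, so $a\leq\neg c_t$. This is a contradiction.

Thus $A^*$ is $\ff$-free, so it is realized infinitely often in $M$ over the $a_\gamma(s)$. Hence $s\in Z_\ww$, which proves \eqref{e:refine}.

\step{Step 5: Finish.}
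Choose $X_w\in\de$ with $\jj(X_w)=m_w$. By \eqref{e:refine}, each set $Z_\ww\cup(\lambda\setminus\bigcap_{w\in\ww}X_w)$ is in $\de_0$. Since $\de_0$ is good, there are $Y_w\in\de_0$ such that
\[ \bigcap_{w\in\ww}(X_w\cap Y_w)\subseteq Z_\ww\quad\text{for all finite nonempty }\ww. \]
By regularity we may assume that each $s$ lies in finitely many $Y_w$. We may also choose $Y'_\gamma\in\de_0$, $\gamma<\nu$, with each $s$ in finitely many of them.

For $s<\lambda$, let $\ww_s=\{w:s\in X_w\cap Y_w\}$. Then $s\in Z_{\ww_s}$, also when $\ww_s$ is empty. Choose $c(s)\in M$ satisfying $\varphi_w(x,\bar a_w(s))$ for all $w\in\ww_s$ and different from $a_\gamma(s)$ whenever $s\in Y'_\gamma$. By \L o\'s' theorem, $c$ realizes $p$.
\end{proof}

\begin{concl}\label{c:main}
Under Hypothesis \ref{h:main} there is a regular ultrafilter $\de$ on $\lambda$ such that $M^\lambda/\de$ is exactly $\mu$-saturated whenever $M\models T_\ff$ and either $\ff=\emptyset$ or $J$ is good.
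\end{concl}

\begin{theorem}\label{t:rg}
For $\aleph_0<\mu\leq\lambda$, the following are equivalent.
\begin{enumerate}
\item $\cf(\mu)>\aleph_0$.
\item There is a regular ultrafilter $\de$ on $\lambda$ such that $M^\lambda/\de$ is exactly $\mu$-saturated for every model $M$ of the theory of the random graph.
\item Some regular ultrapower of a model of some unstable theory is exactly $\mu$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim \ref{c:ideal} and Conclusion \ref{c:main} show that (1) implies (2). Clearly (2) implies (3). By Theorem \ref{t:omega}, (3) implies (1).
\end{proof}

The case where $\mu=\lambda$ is singular solves the problem from \cite{MS1051}.

\begin{theorem}\label{t:hyp}
Let $\aleph_0<\mu=\mu^{\aleph_0}\leq\lambda$. There is a regular ultrafilter $\de$ on $\lambda$ such that $M^\lambda/\de$ is exactly $\mu$-saturated for every model $M$ of every free hypergraph theory. In particular this holds for the random graph and for all $T_{n,k}$, $n>k\geq2$.
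\end{theorem}

\begin{proof}
Apply Conclusion \ref{c:main} to the good ideal from Claim \ref{c:ideal}.
\end{proof}

\begin{cor}\label{c:pc}
Suppose that $T$ is the theory of the random graph and $\cf(\mu)>\aleph_0$, or that $T$ is a free hypergraph theory and $\aleph_0<\mu=\mu^{\aleph_0}$. Then every consistent $T_1\supseteq T$, in a language of any size, has a model whose reduct to the language of $T$ is exactly $\mu$-saturated.
\end{cor}

\begin{proof}
Take the ultrapower of any model of $T_1$ by the ultrafilter on $\mu$ given by Theorem \ref{t:rg} or Theorem \ref{t:hyp}.
\end{proof}

Free amalgamation was used in Step 4 of Lemma \ref{l:sat}, where consistency on each clique of a graph gave consistency on the whole graph. We do not know what should replace this in a general simple theory.

\begin{qst}
Does Theorem \ref{t:hyp} hold for every unstable low simple theory?
\end{qst}

Beyond the simple theories there is a second obstacle. The chain condition was what kept $\mv(a)$ in $J$ through completions, whereas saturating a non-simple theory requires large antichains; see \cite{MS999,U2}.

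\begin{qst}
Can a regular ultrapower of a non-simple theory, over an index set of singular size $\lambda$, be exactly $\lambda$-saturated?
\end{qst}

\end{document}
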